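# Structurally stable families of unimodal maps are not dense

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozlovski proved that structurally stable maps are dense among unimodal maps. We show that the corresponding statement for families is false. For every $N\ge2$ there is a $C^3$ open set of $N$-parameter families of unimodal maps, containing polynomial families, whose topological classification has a functional modulus. The cause is a folding of the combinatorial classes near a saddle-node. The same folding shows that the lamination theorem of Avila, Lyubich and de Melo does not extend to maps with a parabolic point.

## 1. Introduction

1.1. *The structural stability problem for families.* By [K], every unimodal map can be approximated by a structurally stable one, in each $C^k$ topology with $k\ge 2$ and in the analytic topology. Bifurcation theory asks the next question: does the bifurcation diagram of a generic *family* survive a small perturbation of the family?

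Unimodal maps look like the most favourable case. There is one critical orbit, its itineraries are linearly ordered, and away from parabolic maps the hybrid classes form a lamination of codimension one [ALM]. So one expects the diagram of a generic family to resemble the level sets of a Morse function. We show that it need not.

A *unimodal map* is here a $C^3$ map of a compact interval $X$ into its interior with exactly one critical point $c$, a nondegenerate maximum. Its *kneading sequence* $\operatorname{kn}(g)$ is the itinerary of $g(c)$.

**Definition.** Families $(F_\lambda)_{\lambda\in\Lambda}$ and $(\tilde F_\lambda)_{\lambda\in\tilde\Lambda}$ are *equivalent* if there is a homeomorphism $H:\Lambda\to\tilde\Lambda$ such that $\operatorname{kn}(\tilde F_{H(\lambda)})=\operatorname{kn}(F_\lambda)$ for all $\lambda$. A family is $C^k$ *structurally stable* if it is equivalent to all $C^k$ nearby families.

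This is a very weak equivalence. It holds whenever $F_\lambda$ and $\tilde F_{H(\lambda)}$ are topologically conjugate for every $\lambda$, even if the conjugacy is discontinuous in $\lambda$.

Our parameters are $\lambda=(\varepsilon,y_1,\dots,y_{N-1})$, ranging over a cube $D=[-\rho,\rho]^N$. Families carry the $C^k$ topology of functions on $D\times X$.

**Theorem A.** *For every $N\ge2$ there are a nonempty $C^3$ open set $\mathcal U$ of $N$-parameter families of unimodal maps and a polynomial $Q$ with the following property. Put*
$$F^\phi_\lambda(x)=F_\lambda(x)+\phi(y_1)Q(x).$$
*If $\phi$ and $\psi$ are real analytic on $[-\rho,\rho]$ and $F^\phi,F^\psi\in\mathcal U$ are equivalent, then $\phi=\psi$. In particular, no family in $\mathcal U$ is $C^k$ structurally stable, for $k=3,4,\dots,\infty,\omega$.*

*The obstruction is local. Every $F\in\mathcal U$ has a Cantor set $\Gamma_F\subset\operatorname{int}D$ with the following property. If $\phi\neq0$ is analytic and $F^\phi\in\mathcal U$, then no restriction of $F$ to an open subset of $\operatorname{int}D$ meeting $\Gamma_F$ is equivalent to a restriction of $F^\phi$ to an open subset of $\operatorname{int}D$.*

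The set $\mathcal U$ contains families that are polynomial in $x$ and affine in $\lambda$. Taking $\phi$ constant, we see that stability already fails among pieces of affine planes in a space of polynomials of fixed degree.

The proof gives two results on the partition of the space of maps into classes. Let $C^\omega(\Delta)$ be the Banach space of bounded holomorphic functions on the complex $\Delta$-neighbourhood of $X$ that are real on $X$.

**Theorem B.** *There is a polynomial unimodal map $g$ with a saddle-node fixed point such that, for every $\Delta>0$, no neighbourhood of $g$ in $C^\omega(\Delta)$ is homeomorphic to $B\times(-1,1)$, where $B$ is an open ball in a Banach space, with $\operatorname{kn}$ constant on every $B\times\{t\}$. Hence hybrid classes do not laminate any neighbourhood of $g$.*

**Theorem C.** *There is a nonempty open piece $\Sigma$ of the hypersurface of $C^3$ unimodal maps with a saddle-node fixed point that has the following property. Let $g_t$, $t\ge0$, be a continuous path with $g_0\in\Sigma$. If $\operatorname{kn}(g_t)$ is monotone for small $t$, then it is constant for small $t$.*

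So a one-parameter family crossing $\Sigma$ reverses the direction of its bifurcations infinitely often, however the family is chosen.

For maps with several turning points we require an equivalence to preserve the itinerary of each turning point.

**Theorem D.** *For maps with $\nu\ge2$ nondegenerate turning points, Theorem A holds for every $N\ge1$.*

Thus stable families of interval maps with turning points fail to be dense in all cases, except possibly for one-parameter families of unimodal maps. We do not settle that case, nor the $C^2$ topology, and our examples do not have negative Schwarzian derivative. The results are topological. They do not address the larger problem of what happens at almost every parameter of a multimodal family.

1.2. *Historical remarks.* The stability of generic families was studied by Sotomayor [So] and by Newhouse, Palis and Takens [NPT]. In [NPT] saddle-nodes give rise to rigidity because the conjugacy is required to be continuous in the parameter. Arnold conjectured that without this requirement generic families of vector fields on the sphere are stable. Ilyashenko, Kudryashov and Schurov [IKS] refuted this with three parameters, and found functional invariants with more. Theorem A is a counterpart of their result for interval maps.

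For individual interval maps, density of Axiom A is proved in [K] and [KSvS]. The lamination near nonparabolic unimodal maps is due to Avila, Lyubich and de Melo [ALM]. Clark and van Strien [CvS] have a version for general analytic interval maps, again without parabolic points. Kneading is monotone in the quadratic family [MT], and Smania [Sm] has recently proved monotonicity of entropy for $|x|^\ell+c$ with any real $\ell>1$. Nonmonotone unimodal families have long been known [Z], [NY], [B]. Those examples use a particular dependence on the parameter, whereas in Theorem C the obstruction belongs to the map $g_0$.

Two of our tools are classical. The first is the description of the passage through a saddle-node by Fatou coordinates and Lavaurs maps [Sz], [L]; see [HY] for its use in unimodal families. Douady and Hubbard [DH] used parabolic bifurcations to show that straightening can be discontinuous, and Bruin and van Strien [BvS] found real isentropes that are not locally connected. Both results need at least two critical points. The second tool is Newhouse's persistent intersection of thick Cantor sets [N], in the stronger form that the intersection contains a Cantor set [HKY]. The Appendix proves the versions we use.

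1.3. *Strategy of the proof.* When a saddle-node disappears it leaves a narrow gate. We let the critical orbit go through the gate twice. Its position $x$ after the first passage serves as a magnified parameter. Its position after the second passage is asymptotically a function $Z(x)$ that depends only on the parabolic map. Orientation is reversed between the passages, so the two effects of the parameter compete, and $Z$ can have local maxima. We call them *crests*.

The combinatorial classes fold at a crest. The folds accumulate on the saddle-node hypersurface, and mark on it the places where the height of the crest has a prescribed itinerary. These marks are topological invariants of the family (Section 4). In this way each crest behaves like an additional critical value.

With $N$ crests we get $N$ systems of marked hypersurfaces in a space of dimension $N-1$. By thickness there are always uncountably many points at which all $N$ systems meet. An equivalent family has to reproduce each of these coincidences, and this determines $\phi$ (Section 5).

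1.4. *Itineraries and distortion.* Itineraries are written with the letters $L$, $c$, $R$. The points with a given itinerary form an interval. The sequences with a given initial word form an interval in the kneading order [MT]. For a family $F$ and a word $w$, we denote by $[w]$ the set of parameters whose kneading sequence begins with $w$.

The *distortion* of an increasing diffeomorphism on an interval is the oscillation of the logarithm of its derivative. It is subadditive under composition.

## 2. The model map

2.1. *Construction.* Fix $N\ge2$ and put
$$a=2N+6,\qquad p_0=-N-2,\qquad \mu=\frac1{100N},\qquad\theta=0.49995,\qquad X=[-a-2,2].$$
Let $v$ be a smooth vector field on $\mathbb R$ that equals $(x-p_0)^2$ near $p_0$, is positive elsewhere, and equals $1$ for $|x-p_0|\ge1/2$. Let $\ell_0$ be its time-one map.

Divide $[-0.8,-0.1]$ into $2N+1$ equal parts by the points
$$-0.8=s_{N+1}<r_N<s_N<\dots<r_1<s_1<r_0=-0.1 .$$
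Choose a smooth function $h$ on this interval, strictly monotone on each part, such that
$$h(s_i)=i+\mu,\qquad h(r_i)=i-\mu,\qquad h'<1 .$$
This is possible because each part is longer than $2\mu$.

Let $J=[\mu,2\mu]$. Let $J_0$ and $J_1$ be the subintervals of length $\theta\mu$ at its left and right ends. Choose a smooth unimodal map $f_0$ of $X$ with the following properties:

- $f_0=\ell_0$ on $[-a-2,-0.1]$;
- the critical point is $0$, with $f_0(0)=1$, and $f_0(\mu/2)=0.9$;
- $f_0$ is affine near $J_0$ and near $J_1$, with $f_0(J_0)=J$ and $f_0(J_1)=J-1$;
- $f_0(x+1)=h(x)-x-a$ for $x\in[-0.8,-0.1]$;
- $f_0(1)=-a$, $f_0'(1)=-1/2$ and $f_0(2)=-a-1$.

These requirements are compatible, since $h'<1$ and the values prescribed to the right of $0$ decrease. In particular
$$f_0(2\mu)=\mu-1,\qquad f_0(0.2)=-N-4.2+\mu,\qquad f_0(0.9)=-a+0.1-\mu .$$

Extend $h$ to $I=[-0.8,\mu/2]$ by the formula $h(x)=x+f_0^2(x)+a$. Then $|h|\le0.2$ on $[-0.1,\mu/2]$. For $i=1,\dots,N$ put
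$$V_i=[s_{i+1},r_i],\qquad W_i=[r_i,r_{i-1}].$$
On $V_i$ the function $h-i$ decreases from $1+\mu$ to $-\mu$. On $W_i$ it has the maximum $\mu$, attained only at $s_i$, and it is at most $-\mu$ at both endpoints. Moreover,
$$x\in I,\quad 0\le h(x)-i\le 1/2\quad\Longrightarrow\quad x\in V_i\cup W_i.\tag{2.1}$$

We also fix some smooth cutoff functions. The function $\beta_i$ equals $1$ near $s_i+1$ and is supported in the interior of $W_i+1$. The function $\chi\ge0$ equals $1$ on $[-a-1,-0.2]$ and is supported in $(-a-2,-0.1)$.

2.2. *Nearby maps.* Let $\mathcal B$ be the open $C^3$ ball of radius $\delta$ about $f_0$. Constants $C$, and those implicit in $O(\cdot)$, depend only on the choices made in §2.1. We take $\delta$ small with respect to them.

For $g\in\mathcal B$ let $c=O(\delta)$ be the critical point and put $c_j=g^j(c)$. Define
$$\ell=\ell_g=\ell_0+\chi\cdot(g-f_0).$$
This is an increasing diffeomorphism of $\mathbb R$ that agrees with $g$ on $[-a-1,-0.2]$. The function $\ell_g(x)-x$ attains its minimum $\gamma(g)$ at a single point $p_g=p_0+O(\delta)$, and this minimum is nondegenerate. Put
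$$\Sigma=\{g\in\mathcal B:\gamma(g)=0\}.$$
If $\gamma(g)\le0$, then a fixed point near $p_0$ blocks the orbit of $c_2$, and $\operatorname{kn}(g)=RL^\infty$.

For $1\le i\le N$ and $q>N$ put
$$w_{i,q}=RL^{q+1}RL^{q-i},\qquad x_q(g)=\ell^q(c_2),\qquad z_{i,q}(g)=\ell^{q-i}\big(g^2(x_q)\big).$$
The last expression is defined when $x_q\in X$. Put $c'=\ell^{-1}(c)=-1+O(\delta)$.

**Lemma 2.1.** *The sequence $\operatorname{kn}(g)$ begins with $w_{i,q}R$ if and only if*
$$c'<x_q<c\qquad\text{and}\qquad c<z_{i,q}<\ell(c).$$
*In this case let $z=c_{2q-i+4}$ be the point of the critical orbit that follows the word $w_{i,q}$. If either $z$ or $z_{i,q}$ is at most $0.7$, then $z=z_{i,q}$.*

◁ Either condition forces $\gamma(g)>0$, so the orbits of $\ell$ increase. A point to the left of $c$ is mapped by $g$ to the left of $c$ exactly when it lies to the left of $c'$. Also $g=\ell$ on $[-a-1,c']$. Hence the itinerary of a point $u\ge-a-1$ begins with $L^jR$, $j\ge1$, if and only if $c'<\ell^{j-1}(u)<c$. In that case $g^{j-1}(u)=\ell^{j-1}(u)$.

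Apply this to $u=c_2$ and then to $u=g^2(x_q)\ge c_2$. This gives the first assertion.

The points $z$ and $z_{i,q}$ are the images under $g$ and $\ell$ of the same point $z'\in(c',c)$. Either inequality forces $z'<-0.2$, and there $g=\ell$. ▷

We shall also use the following two facts:
$$\begin{aligned}&\text{if } c<z\le2\mu,\text{ then the itinerary of $z$ does not begin with }RLL;\\&\text{if }0.2\le z\le0.7,\text{ then it does.}\end{aligned}\tag{2.2}$$
Indeed, in the first case $g(z)\ge\mu-1-O(\delta)>c'$, and in the second $g(z)<c'$.

2.3. *A thick repeller.* The inverse branches of $f_0:J_0\to J$ and $f_0^2:J_1\to J$ are affine near $J$, with slope $-\theta$. For $g\in\mathcal B$ they continue to contractions $b_0,b_1$ of a fixed interval slightly larger than $J$. These have disjoint images and are $O(\delta)$-close to the affine ones in $C^2$.

For a *label* $\alpha\in\{0,1\}^{\mathbb N}$ put
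$$\xi_\alpha(g)=\lim_{n\to\infty} b_{\alpha_1}\circ\dots\circ b_{\alpha_n}(\mu).$$
These points form a Cantor set $K_g$, and their order does not depend on $g$. The itinerary $\hat\alpha$ of $\xi_\alpha$ is obtained by the substitution $0\mapsto R$, $1\mapsto RL$. Different labels give different itineraries. By uniform contraction,
$$|\xi_\alpha(\tilde g)-\xi_\alpha(g)|\le C\sup_{[-2,\,0.1]}|\tilde g-g| .\tag{2.3}$$

For a finite word $\mathbf j$, let $J_{\mathbf j}(g)$ be the convex hull of the points whose labels begin with $\mathbf j$. The labels of its endpoints do not depend on $g$. Its two children $J_{\mathbf j0}$ and $J_{\mathbf j1}$ are disjoint, and each shares an endpoint with it. Every composition of $b_0$ and $b_1$ has distortion $O(\delta)$, as one sees by summing a geometric series. Therefore
$$|J_{\mathbf j0}|/|J_{\mathbf j}|=\theta+O(\delta),\qquad |J_{\mathbf j1}|/|J_{\mathbf j}|=\theta+O(\delta).\tag{2.4}$$

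Call $\alpha$ *two-sided* if $\xi_\alpha$ is not an endpoint of any $J_{\mathbf j}$. All but countably many labels are two-sided. For such a label $K_g$ accumulates at $\xi_\alpha$ from both sides, so $\xi_\alpha$ is the only point with itinerary $\hat\alpha$.

## 3. Two passages through the gate

3.1. *Fatou coordinates.* The next two lemmas are proved in the Appendix. Put
$$I^-=[-a-3,-N-3],\qquad I^+=[-N-1,N+2].$$

**Lemma 3.1.** *For $g\in\Sigma$ there are increasing $C^2$ diffeomorphisms $\Phi_g:(-\infty,p_g)\to\mathbb R$ and $\Psi_g:(p_g,\infty)\to\mathbb R$ with the following properties.*

(a) *$\Phi_g\circ\ell_g=\Phi_g+1$ and $\Psi_g\circ\ell_g=\Psi_g+1$.*

(b) *As $n\to\infty$, $(\log D\ell_g^n)'\to(\log\Phi_g')'$ and $(\log D\ell_g^{-n})'\to(\log\Psi_g')'$, locally uniformly on the respective domains.*

(c) *$\Phi_{f_0}$ is the identity on $I^-$, and $\Psi_{f_0}$ is the identity on $I^+$. For $g,\tilde g\in\Sigma$,*
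$$\|\Phi_g-\Phi_{\tilde g}\|_{C^1(I^-)}+\|\Psi_g-\Psi_{\tilde g}\|_{C^1(I^+)}\le C\|\ell_g-\ell_{\tilde g}\|_{C^2}.$$

**Lemma 3.2.** *Let $g_n\to g\in\Sigma$ in $\mathcal B$, and let $T_n=\ell_{g_n}^{k_n}$ with $k_n\ge0$. Suppose that $u_n\to u<p_g$ and $T_n(u_n)\to x>p_g$. Then*
$$T_n\to\Psi_g^{-1}\circ\big(\Phi_g+\Psi_g(x)-\Phi_g(u)\big)$$
*locally uniformly on $(-\infty,p_g)$.*

3.2. *The landing point.* For $g\in\Sigma$ and $x\in I$ define
$$Z_{i,g}(x)=\Psi_g^{-1}\Big(\Psi_g(x)+\Phi_g(g^2(x))-\Phi_g(c_2)-i\Big).$$
By Lemma 3.1(c),
$$Z_{i,g}=h-i+O(\delta)\quad\text{on }I.\tag{3.1}$$

**Lemma 3.3.** *Let $g\in\Sigma$ and $\eta>0$. There is a neighbourhood $\mathcal V(g,\eta)$ of $g$ such that*
$$|z_{i,q}(\tilde g)-Z_{i,g}(x_q(\tilde g))|<\eta$$
*whenever $\tilde g\in\mathcal V(g,\eta)$ and $x_q(\tilde g)\in I$.*

◁ Otherwise the inequality fails for some fixed $i$ along a sequence $g_n\to g$ with $x_n=x_{q_n}(g_n)\to x\in I$. Apply Lemma 3.2 with $k_n=q_n$ and $u_n=c_2(g_n)$. It gives
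$$z_{i,q_n}(g_n)=\ell_{g_n}^{-i}\circ T_n(g_n^2(x_n))\to Z_{i,g}(x),$$
a contradiction. ▷

3.3. *The heights of the crests.* For $g\in\Sigma$ put
$$M_i(g)=\max_{W_i}Z_{i,g},\qquad d_{i,\alpha}(g)=M_i(g)-\xi_\alpha(g).$$
The next lemma shows that $\beta_i$ moves the $i$th crest at nearly unit speed. It also shows that $d_{i,\alpha}$ is continuous on $\Sigma$.

**Lemma 3.4.** *Let $g,\tilde g\in\Sigma$, and suppose that*
$$\tilde g-g=\sigma_0+\sum_{i=1}^N\sigma_i\beta_i+e,$$
*where $\sigma_0,\dots,\sigma_N$ are numbers and $e$ is a function. Then $|\sigma_0|\le\|e\|_{C^0}$, and for all $i$ and $\alpha$*
$$|d_{i,\alpha}(\tilde g)-d_{i,\alpha}(g)-\sigma_i|\le C\delta|\sigma_i|+C\|e\|_{C^2}.$$

◁ Near $p_0$ we have $\ell_{\tilde g}-\ell_g=\sigma_0+e$. Since $\gamma(g)=\gamma(\tilde g)$, this function cannot have a constant strict sign there. This gives the first claim.

Put $\eta=\|e\|_{C^2}$. The functions $\beta_j$ vanish outside $[0.2,0.9]$. Hence $\|\ell_{\tilde g}-\ell_g\|_{C^2}=O(\eta)$. For the same reason $c_1=\max g$, $c_2$ and, by (2.3), $\xi_\alpha$ all change by $O(\eta)$.

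By (3.1), the maxima of $Z_{i,g}$ and $Z_{i,\tilde g}$ on $W_i$ are attained in a small fixed neighbourhood of $s_i$. For $x$ in this neighbourhood $\beta_i(g(x))=1$, and $\beta_j(g(x))=0$ for $j\ne i$. Thus
$$\tilde g^2(x)-g^2(x)=\sigma_i+O(\eta).$$
By Lemma 3.1(c), replacing the Fatou coordinates of $\tilde g$ by those of $g$ changes $Z_{i,\tilde g}(x)$ by $O(\eta)$. The derivatives of these coordinates are $1+O(\delta)$. Therefore
$$Z_{i,\tilde g}(x)-Z_{i,g}(x)=(1+O(\delta))\sigma_i+O(\eta)$$
on this neighbourhood. Taking maxima finishes the proof. ▷

## 4. A topological invariant

We now recover the zeros of $d_{i,\alpha}$ from the kneading sequences alone.

**Definition.** Let $(F_\lambda)_{\lambda\in\Lambda}$ be a family over a metric space, and let $\alpha$ be a two-sided label.

A parameter $\lambda$ belongs to the *crest set* $\mathcal C_i(\alpha)$ if there are a neighbourhood $U$ of $\lambda$ and sequences $\lambda_n\to\lambda$, $q_n\to\infty$ such that:

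- $\operatorname{kn}(F_{\lambda_n})=w_{i,q_n}\hat\alpha$;
- no path in $U\cap[w_{i,q_n}R]$ joins $\lambda_n$ to $[w_{i,q_n}RLL]$.

The *edge* $\mathcal E_i(\alpha)$ is the set of points of $\overline{\mathcal C_i(\alpha)}$ that have arbitrarily small neighbourhoods $U$ with $U\setminus\overline{\mathcal C_i(\alpha)}$ connected.

Both definitions are local, and they use only the topology of $\Lambda$ and the function $\lambda\mapsto\operatorname{kn}(F_\lambda)$. So these sets are preserved by every equivalence between restrictions of families to open sets.

Call a family *admissible* if it satisfies three conditions:

- $\Lambda$ is an open subset of $\mathbb R\times Y$, with $Y$ a Banach space and $\lambda=(\varepsilon,y)$;
- $F:\Lambda\to\mathcal B$ is continuous;
- $|\partial_\varepsilon F-1|\le\delta$.

In an admissible family $\gamma$ is strictly increasing in $\varepsilon$. Hence
$$S=\{\lambda:F_\lambda\in\Sigma\}$$
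is locally the graph of a continuous function $\varepsilon=\varepsilon(y)$.

The difference quotients of $c_1$ in $\varepsilon$ are $1+O(\delta)$. Since $f_0'(1)=-1/2$, those of $c_2$ are $1/2+O(\delta)$. Also $\ell$ is nondecreasing in $\varepsilon$. It follows that $x_q$ is continuous and strictly increasing in $\varepsilon$. On $S$ we have $x_q<p_g<-1$, and where $\gamma>0$ we have $x_q\ge c_2+q\gamma$.

**Theorem 4.1.** *For an admissible family and a two-sided label $\alpha$,*
$$\{\lambda\in S:d_{i,\alpha}(F_\lambda)>0\}\ \subset\ \mathcal C_i(\alpha)\ \subset\ \{\lambda\in S:d_{i,\alpha}(F_\lambda)\ge0\}.$$

*Proof.* Write $\lambda=(\varepsilon_0,y_0)$ and $g=F_\lambda$.

*The first inclusion.* Let $\lambda\in S$ and $M_i(g)>\xi_\alpha(g)$. For large $q$ there is a segment of the line $y=y_0$ on which $x_q$ runs through $W_i$. These segments converge to $\lambda$ as $q\to\infty$.

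By Lemma 3.3 and (3.1), for large $q$ the continuous function $z_{i,q}-\xi_\alpha$ is negative at the ends of the segment. It is positive where $x_q$ is a maximum point of $Z_{i,g}|_{W_i}$. So it vanishes at some parameter $\lambda_q$ of the segment. By Lemma 2.1, $\operatorname{kn}(F_{\lambda_q})=w_{i,q}\hat\alpha$.

Choose a neighbourhood $U$ of $\lambda$ with $F(U)\subset\mathcal V(g,\mu/10)$. Consider a path in $U\cap[w_{i,q}R]$ that starts at $\lambda_q$. If $x_q$ reached $\partial W_i$ along it, we would have $z_{i,q}<-\mu/2<c$ there, contrary to Lemma 2.1. So $x_q$ stays in $W_i$, and consequently $c<z_{i,q}\le2\mu$ along the path. By Lemma 2.1 and (2.2), the path does not meet $[w_{i,q}RLL]$. Thus $\lambda\in\mathcal C_i(\alpha)$.

*The second inclusion.* Let $U$, $\lambda_n=(\varepsilon_n,y_n)$ and $q_n$ be as in the definition. Put $g_n=F_{\lambda_n}$ and $x_n=x_{q_n}(g_n)$. We have
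$$0<q_n\gamma(g_n)\le x_n-c_2(g_n)\le a+2,$$
so $\lambda\in S$. Since $\alpha$ is two-sided, Lemma 2.1 gives
$$z_{i,q_n}(g_n)=\xi_\alpha(g_n),\qquad c'(g_n)<x_n<c(g_n).$$
Pass to a subsequence along which $x_n\to x$.

Suppose that $x_n<-0.8$ for infinitely many $n$. For these $n$ we have $g_n^2(x_n)\ge g_n^2(-0.8)\ge-N-4.3$. By Lemmas 3.2 and 3.1(c),
$$z_{i,q_n}(g_n)\ge\ell_{g_n}^{q_n-i}(-N-4.3)\longrightarrow x+N+1.7-i+O(\delta)>0.6 .$$
This is impossible, since $\xi_\alpha\le3\mu$.

Hence $x_n\in I$ for large $n$, and Lemma 3.3 gives $Z_{i,g}(x)=\xi_\alpha(g)$. By (3.1), $0.9\mu\le h(x)-i\le3\mu$. By (2.1), $x\in V_i\cup W_i$. If $x\in W_i$, then $M_i(g)\ge\xi_\alpha(g)$, as required.

It remains to exclude that $x$ lies in the interior of $V_i$. Let $x^\sharp\in V_i$ be the point at which $h=i+1/2$. Then $x^\sharp<x$.

Starting from $\lambda_n$, decrease $\varepsilon$ with $y=y_n$ fixed. The point $x_{q_n}$ decreases, and it reaches $x^\sharp$ before the parameter reaches $S$. Since $\varepsilon(y_n)\to\varepsilon_0$, the segments so obtained converge to $\lambda$. For large $n$ they lie in $U$.

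On $[x^\sharp,x_n]$ we have $0.8\mu\le h-i\le1/2$ for large $n$. By Lemma 3.3, $\mu/2\le z_{i,q_n}\le0.6$ along the segment, and $z_{i,q_n}\ge0.4$ at its far end. By Lemma 2.1 and (2.2), the segment lies in $[w_{i,q_n}R]$ and joins $\lambda_n$ to $[w_{i,q_n}RLL]$. This contradicts the choice of $\lambda_n$. ∎

**Corollary 4.2.** *In an admissible family every point of $\mathcal E_i(\alpha)$ is a zero of $d_{i,\alpha}$ on $S$. Conversely, a zero belongs to $\mathcal E_i(\alpha)$ if $d_{i,\alpha}$ takes both signs on $S$ arbitrarily near it.*

◁ By Theorem 4.1, $\overline{\mathcal C_i(\alpha)}$ lies in the part of $S$ where $d_{i,\alpha}\ge0$. Near a point where $d_{i,\alpha}>0$ it coincides with $S$. Its complement in any small neighbourhood of such a point is then disconnected by the sign of $\gamma$. So that point is not in the edge.

Now let $(\varepsilon(y_0),y_0)$ be a zero near which both signs occur. It lies in $\overline{\mathcal C_i(\alpha)}$. For small $r$ take
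$$U=\{(\varepsilon(y)+t,y):\ \|y-y_0\|<r,\ |t|<r\}.$$
The set $U\setminus\overline{\mathcal C_i(\alpha)}$ consists of the two connected halves $t>0$ and $t<0$, together with a nonempty subset of their common boundary. So it is connected. ▷

## 5. Structural instability

5.1. *The open set of families.* Consider the family
$$F^0_{\varepsilon,y}=f_0+\varepsilon+\sum_{i=1}^{N-1}y_i\beta_i+y_1\beta_N .$$
The parameter $y_1$ moves two crests at once, and we write $y_N=y_1$. We make the remaining choices in the following order.

1. Choose $\rho$ so small that $\|F^0_\lambda-f_0\|_{C^3}<\delta/2$ on $D=[-\rho,\rho]^N$.
2. Choose a word $\mathbf j_0$ with $J_{\mathbf j_0}(f_0)=[\mu,\mu+\rho']$ and $\rho'<\rho/2$. Fix a two-sided label $\alpha_*$ that begins with $\mathbf j_0$.
3. Choose a polynomial $Q$ with $\|Q-\beta_N\|_{C^3}<\delta$.
4. Let $\mathcal U$ be the open ball of radius $\kappa$ about $F^0$ in $C^3(D\times X)$, where $\kappa<\delta/2$ is small compared with $\rho'$.

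By the Weierstrass theorem, $\mathcal U$ contains families that are polynomial in $x$ and affine in $\lambda$.

Every $F\in\mathcal U$ is admissible on $\operatorname{int}D$. Since $\gamma(F_{\varepsilon,y})=\varepsilon+O(\kappa)$, its saddle-node set $S$ is a graph $\varepsilon=\varepsilon(y)=O(\kappa)$ over the whole $y$-cube. For the model, $M_i(F^0_{0,y})=\mu+y_i$. Comparing $F$ with $F^0$ by Lemma 3.4, we get on $S$
$$d_{i,\alpha}=y_i+\mu-\xi_\alpha(f_0)+O(\kappa).\tag{5.1}$$

**Lemma 5.1.** *Let $F,F^\phi\in\mathcal U$. Suppose that $g=F_{\varepsilon,y}$ and $\tilde g=F^\phi_{\tilde\varepsilon,\tilde y}$ belong to $\Sigma$. Put $\tau=\phi(\tilde y_1)$ and $m=|\tilde y-y|+|\tau|$. Then for every label $\alpha$*
$$\begin{aligned}d_{i,\alpha}(\tilde g)-d_{i,\alpha}(g)&=\tilde y_i-y_i+O(\delta m)\qquad(i<N),\\ d_{N,\alpha}(\tilde g)-d_{N,\alpha}(g)&=\tilde y_1-y_1+\tau+O(\delta m).\end{aligned}$$

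◁ The map $\lambda\mapsto F_\lambda-F^0_\lambda\in C^2(X)$ is $O(\kappa)$-Lipschitz. Hence
$$\tilde g-g=(\tilde\varepsilon-\varepsilon)+\sum_{i=1}^N(\tilde y_i-y_i)\beta_i+\tau\beta_N+e,\qquad\|e\|_{C^2}\le C\delta\,(|\tilde\varepsilon-\varepsilon|+m).$$
The first claim of Lemma 3.4 gives $|\tilde\varepsilon-\varepsilon|\le\|e\|_{C^0}$, and so $\|e\|_{C^2}=O(\delta m)$. Now apply the second claim. ▷

Take $\phi=0$ in this lemma. It shows that $d_{i,\alpha}$, as a function on $S$, is strictly increasing in $y_i$. By Corollary 4.2, for every family in $\mathcal U$ restricted to $\operatorname{int}D$, and for every two-sided label,
$$\mathcal E_i(\alpha)=\{\lambda\in S\cap\operatorname{int}D:\ d_{i,\alpha}(F_\lambda)=0\}.\tag{5.2}$$

5.2. *Persistent coincidences.* A *thick construction* starts from a closed interval and repeatedly replaces each interval $A$ by two disjoint closed subintervals, each of length between $0.4999|A|$ and $|A|/2$. Two intervals $A$ and $A'$ *overlap well* if
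$$|A\cap A'|\ge\tfrac1{10}\max(|A|,|A'|).$$
The following form of the gap lemma is proved in the Appendix.

**Lemma 5.2.** *If the initial intervals of two thick constructions overlap well, then the intersection of their limit sets contains a Cantor set.*

**Lemma 5.3.** *Every $F\in\mathcal U$ has a Cantor set $\Gamma_F\subset S\cap\operatorname{int}D$, on which $y_1$ is injective, with the following property. For all but countably many $\lambda\in\Gamma_F$ there are two-sided labels $\alpha^1,\dots,\alpha^N$ such that*
$$\lambda\in\mathcal E_1(\alpha^1)\cap\dots\cap\mathcal E_N(\alpha^N).$$

◁ Use $y$ as a coordinate on $S$. First we solve the equations $d_{i,\alpha_*}=0$ for $2\le i\le N-1$; there are none if $N=2$.

Fix $y_1=t$. By (5.1), the map
$$(y_i)_{2\le i\le N-1}\mapsto(y_i-d_{i,\alpha_*})_{2\le i\le N-1}$$
sends $[-\rho,\rho]^{N-2}$ into its interior. By Lemma 5.1 it is $O(\delta)$-Lipschitz in all the variables, including $t$. So it has a unique fixed point, which is $O(\delta)$-Lipschitz in $t$. We obtain a curve $\lambda(t)\in S$, $|t|\le\rho$. Put $g_t=F_{\lambda(t)}$.

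Let $i\in\{1,N\}$. By Lemma 5.1, all difference quotients of $t\mapsto d_{i,\alpha}(g_t)$ equal $1+O(\delta)$. If $\alpha$ begins with $\mathbf j_0$, then by (5.1) this function has a unique zero
$$t_i(\alpha)=\xi_\alpha(f_0)-\mu+O(\kappa)\in(-\rho,\rho).\tag{5.3}$$
Let $\alpha'$ be another such label. At $t=t_i(\alpha)$ we have $d_{i,\alpha'}=\xi_\alpha-\xi_{\alpha'}$. Therefore
$$t_i(\alpha')-t_i(\alpha)=(1+O(\delta))\,\big(\xi_{\alpha'}-\xi_\alpha\big)(g_{t_i(\alpha)}).\tag{5.4}$$
In particular, the points $t_i(\alpha)$ are ordered in the same way as the points $\xi_\alpha$.

For a word $\mathbf j$ extending $\mathbf j_0$, let $A^i_{\mathbf j}$ be the convex hull of the points $t_i(\alpha)$ with $\alpha$ beginning with $\mathbf j$. A child of $A^i_{\mathbf j}$ shares an endpoint $t_i(\alpha)$ with it. So (5.4) compares the lengths of both the child and the parent with lengths in the phase space of the single map $g_{t_i(\alpha)}$. By (2.4), their ratio is $\theta+O(\delta)$.

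Thus the intervals $A^1_{\mathbf j}$ and $A^N_{\mathbf j}$ form two thick constructions. By (5.3), both initial intervals have endpoints within $O(\kappa)$ of those of $[0,\rho']$, so they overlap well. By Lemma 5.2 there is a Cantor set of values $t$ of the form
$$t=t_1(\alpha^1)=t_N(\alpha^N).$$
Let $\Gamma_F$ be its image under $t\mapsto\lambda(t)$. For all but countably many of these $t$, both labels are two-sided. Put $\alpha^i=\alpha_*$ for the other indices and use (5.2). ▷

5.3. *Proof of Theorem A.* Let $F,F^\phi\in\mathcal U$. Suppose that $H$ is an equivalence between restrictions of $F$ and $F^\phi$ to open subsets of $\operatorname{int}D$, and that its domain meets $\Gamma_F$. This domain then contains uncountably many points $\lambda=(\varepsilon,y)$ as in Lemma 5.3.

Take one of them and write $H(\lambda)=(\tilde\varepsilon,\tilde y)$. Since $H$ preserves edges, (5.2) shows that $F_\lambda$ and $F^\phi_{H(\lambda)}$ both lie in $\Sigma$, and that
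$$d_{i,\alpha^i}(F_\lambda)=d_{i,\alpha^i}(F^\phi_{H(\lambda)})=0,\qquad i=1,\dots,N.$$
In the notation of Lemma 5.1, the first $N-1$ equations give $|\tilde y-y|=O(\delta m)$. The last one then gives $|\tau|=O(\delta m)$. Hence $m\le C\delta m$, and so $m=0$. This means that $\tilde y=y$ and $\phi(y_1)=0$.

So $\phi$ has uncountably many zeros. If $\phi$ is analytic, it vanishes identically. This proves the local statement.

For the global statement, note that $F^\psi=(F^\phi)^{\psi-\phi}$, and that a homeomorphism of $D$ preserves $\operatorname{int}D$. Finally, for small constants $\phi\neq0$ the family $F^\phi$ is close to $F$ in every $C^k$ topology and in the analytic topology, and it is not equivalent to $F$. ∎

5.4. *Proof of Theorem B.* Write $C^\omega(\Delta)=\mathbb R\times Y$, where the first factor consists of the constant functions. The tautological family over $\mathcal B\cap C^\omega(\Delta)$ is admissible.

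Take a polynomial family in $\mathcal U$. By (5.1) it contains a map $g\in\Sigma$ with $d_{1,\alpha_*}(g)=0$. By Lemma 5.1 it contains maps of $\Sigma$ arbitrarily near $g$ with either sign of $d_{1,\alpha_*}$. By Corollary 4.2, $g$ belongs to the edge $\mathcal E_1(\alpha_*)$ of the tautological family.

Suppose that a neighbourhood of $g$ is identified with $B\times(-1,1)$ as in the statement, and that $g\in B\times\{t_0\}$. Local translations in the first factor are equivalences. Hence $\mathcal C_1(\alpha_*)$ is a union of slices $B\times\{t\}$, and so is its closure in this neighbourhood. The closure contains $B\times\{t_0\}$. It is nowhere dense, since it lies in $\Sigma$.

Consequently, for every small neighbourhood $U$ of $g$, the set $U\setminus\overline{\mathcal C_1(\alpha_*)}$ meets both $\{t<t_0\}$ and $\{t>t_0\}$, and misses $\{t=t_0\}$. So it is disconnected. This contradicts $g\in\mathcal E_1(\alpha_*)$.

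The last assertion of the theorem follows because the kneading sequence is constant on hybrid classes. ∎

5.5. *Proof of Theorem C.* Let $\Sigma$ be as in §2.2. Suppose that $\operatorname{kn}(g_t)$ is not constant on any interval $[0,t_0]$. Then there are arbitrarily small $t_0$ with $\gamma(g_{t_0})>0$. We may assume that $g_t\in\mathcal V(g_0,\mu/10)$ for $0\le t\le t_0$.

For large $q$ we have $x_q(g_0)<-1$ and $x_q(g_{t_0})>0$. Let $x^\sharp\in V_1$ be the point where $h=3/2$. Let $t_1<t_2<t_3$ be the first times at which $x_q$ takes the values $x^\sharp<r_1<s_1$.

By Lemma 3.3 and (3.1), the values of $z_{1,q}$ at these times lie within $\mu/5$ of $1/2$, $-\mu$ and $\mu$ respectively. By Lemma 2.1, the kneading sequence begins with $w_{1,q}R$ at $t_1$ and at $t_3$, but not at $t_2$. So it is not monotone on $[0,t_0]$. ∎

5.6. *Proof of Theorem D.* Let $N\ge2$. Modify $f_0$ on $[3/2,2]$ so as to create $\nu-1$ further nondegenerate turning points. Neither the orbit of $c$ nor the orbit of $K_g$ visits this interval, so the proof of Theorem A applies unchanged.

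Let $N=1$. Here two true critical values take the place of the crests, and no saddle-node is needed. Take $f_0$ and $\mu$ from §2.1 with $N=2$. Choose a smooth map $f_1$ of $[-5,3]$ into its interior, with exactly $\nu$ critical points, all nondegenerate, as follows:

- $f_1(x)=x+1$ on $[-5,-0.1]$, and $f_1=f_0$ near $[-0.1,2\mu]$;
- the first two critical points are $c^1=0$ and $c^2=3/2$;
- $f_1(1)=\mu-2$ and $f_1(3/2)=\mu-3$.

Then $f_1^4(c^1)=f_1^4(c^2)=\mu$, and §2.3 applies to the maps in a small $C^3$ ball of radius $\delta$ about $f_1$.

Let $\beta_1$ and $\beta_2$ now be bump functions with small supports, equal to $1$ near $1$ and near $3/2$ respectively. Put
$$d_{i,\alpha}(g)=g^4(c^i(g))-\xi_\alpha(g),\qquad i=1,2 .$$
By (2.3) and the mean value theorem, the estimate of Lemma 3.4 with $\sigma_0=0$ holds for all $g,\tilde g$ in this ball. For a two-sided label, $d_{i,\alpha}(g)=0$ if and only if $g^4(c^i)$ has itinerary $\hat\alpha$. So the zeros of $d_{i,\alpha}$ are preserved by equivalences, and this replaces (5.2).

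Take $F^0_{y_1}=f_1+y_1(\beta_1+\beta_2)$, take $Q$ close to $\beta_2$, and choose $\rho,\mathbf j_0,\kappa$ as in §5.1. Then (5.1) and Lemma 5.1 hold on the whole parameter interval, with the index $2$ in the role of $N$. The arguments of §§5.2 and 5.3 now apply, with $g_t=F_t$. ∎

## 6. Appendix

6.1. *Proof of Lemma 3.1.* Write $\ell=\ell_g$, $p=p_g$ and $P(t)=\ell(p+t)-p$. Then
$$P(t)=t+bt^2+O(|t|^3),\qquad P'(t)=1+2bt+O(t^2),$$
with $b$ close to $1$. For negative $t$ in a bounded range we have $P(t)-t\asymp t^2$ and $P(t)\asymp t$.

In the coordinate $\zeta=-1/t$ the map $P$ becomes a map $G$ with
$$G(\zeta)-\zeta=\frac{P(t)-t}{tP(t)}\asymp1,\qquad G'(\zeta)=\frac{t^2P'(t)}{P(t)^2}=\exp O(\zeta^{-2}).$$
Let $u$ range over a compact subinterval of $(-\infty,p)$. The constants below depend on this interval, and for $I^-$ they are uniform in $g$. Put $t_j=\ell^j(u)-p$ and $\zeta_j=-1/t_j$. Then $\zeta_j\asymp j+1$ and $DG^j(\zeta_0)\asymp1$. Hence
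$$D\ell^j(u)=(t_j/t_0)^2\,DG^j(\zeta_0)\asymp(j+1)^{-2}.$$
It follows that the functions $(\log D\ell^n)'$ converge uniformly to
$$\mathcal N_g(u)=\sum_{j\ge0}\frac{P''(t_j)}{P'(t_j)}\,D\ell^j(u).$$

Define $\Phi_g$ by the equation $\Phi_g''/\Phi_g'=\mathcal N_g$ and the requirement that it fix $-a-3$ and $-a-2=\ell(-a-3)$. Then (b) holds. Moreover,
$$\frac{\Phi_g'(\ell(u))\,\ell'(u)}{\Phi_g'(u)}=\lim_{n\to\infty}\frac{D\ell^{n+1}(u)}{D\ell^n(u)}=\ell'(p)=1 .$$
Together with the normalization this gives (a), and (a) shows that $\Phi_g$ is onto.

For $g=f_0$ we have $D\ell_0^n(u)=v(\ell_0^n(u))/v(u)$. Since $v'(p_0)=0$, this gives $\mathcal N_{f_0}=-v'/v$. So $\Phi_{f_0}$ is the identity on $I^-$.

It remains to prove the Lipschitz estimate. Let $\eta=\|\ell_g-\ell_{\tilde g}\|_{C^2}$ and $u\in I^-$, and mark the objects belonging to $\tilde g$ with a tilde. Since $\ell'(p)=\tilde\ell'(\tilde p)=1$ and $\ell''\ge1$ near $p_0$, we have $|p-\tilde p|\le C\eta$. The $C^3$ bounds then give $\|P-\tilde P\|_{C^2}\le C\eta$. Both $P$ and $\tilde P$ are tangent to the identity at $0$, so
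$$|P-\tilde P|\le C\eta t^2,\qquad|P'-\tilde P'|\le C\eta|t|,\qquad|G-\tilde G|\le C\eta .$$
Therefore
$$|\zeta_{j+1}-\tilde\zeta_{j+1}|\le\big(1+C(j+1)^{-2}\big)|\zeta_j-\tilde\zeta_j|+C\eta .$$
This yields $|\zeta_j-\tilde\zeta_j|\le C\eta(j+1)$, and so $|t_j-\tilde t_j|\le C\eta/(j+1)$. Consequently
$$|\log P'(t_j)-\log\tilde P'(\tilde t_j)|\le\frac{C\eta}{j+1},\qquad|D\ell^j(u)-D\tilde\ell^j(u)|\le\frac{C\eta\log(j+2)}{(j+1)^2}.$$
Also $(P''/P')(t_j)$ and $(\tilde P''/\tilde P')(\tilde t_j)$ differ by $O(\eta)$. Summing over $j$ gives $|\mathcal N_g-\mathcal N_{\tilde g}|\le C\eta$ on $I^-$. Integrating twice and using the normalization gives (c) for $\Phi$.

For $\Psi_g$ apply the same argument to $\ell^{-1}$ on $(p,\infty)$, with the orientation reversed. Normalize $\Psi_g$ to fix $0$ and $1=\ell(0)$. The $C^3$ bounds give $\|\ell^{-1}-\tilde\ell^{-1}\|_{C^2}\le C\eta$, which is what the argument needs. ∎

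6.2. *Proof of Lemma 3.2.* Write $\ell_n=\ell_{g_n}$ and $x_n=T_n(u_n)$, and drop the index $g$. For large $n$ a fixed point of $\ell_n$ would lie between $u_n$ and $x_n$. So there is none, and $\ell_n$ moves all points to the right. Also $k_n\to\infty$.

Let $A\subset(-\infty,p)$ be a compact interval with $u$ and $\ell(u)$ in its interior. There is an $r$ such that $A\subset[\ell_n^{-r}(u_n),\ell_n^r(u_n)]$ for large $n$. Hence the intervals $\ell_n^s(A)$, $s\ge0$, cover each point at most $2r+1$ times. Moreover, $T_n(A)$ lies in a fixed compact interval $A'\subset(p,\infty)$.

For fixed $j$ write
$$\Psi\circ T_n\circ\Phi^{-1}=(\Psi\circ\ell_n^j)\circ\ell_n^{k_n-2j}\circ(\ell_n^j\circ\Phi^{-1})\quad\text{on }\Phi(A).$$
The intervals $\ell_n^s(A)$ with $j\le s\le k_n-j$ lie between $\ell_n^j(\min A)$ and $\ell_n^{-j}(\max A')$. So the distortion of the middle factor is at most
$$C(2r+1)\big(\ell_n^{-j}(\max A')-\ell_n^j(\min A)\big).$$
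This tends to zero when first $n\to\infty$ and then $j\to\infty$. By Lemma 3.1(b), the same is true of the distortions of the two outer factors. Thus the distortion of $\Psi\circ T_n\circ\Phi^{-1}$ on $\Phi(A)$ tends to zero.

This map sends $\Phi(u_n)$ to $\Psi(x_n)$, and $\Phi(\ell_n(u_n))$ to $\Psi(\ell_n(x_n))$. These four points converge to $\Phi(u)$, $\Psi(x)$, $\Phi(u)+1$ and $\Psi(x)+1$. So the map converges uniformly to the translation by $\Psi(x)-\Phi(u)$. ∎

6.3. *Proof of Lemma 5.2.* Let $A$ and $A'$ be intervals of the first and second constructions that overlap well. Put $l=\max(|A|,|A'|)/50$, so that $|A\cap A'|\ge5l$.

Continue both constructions, stopping at each interval as soon as its length is at most $l$. This takes at most six generations. The resulting pieces are longer than $0.49\,l$. In each of $A$ and $A'$, the part not covered by pieces has measure at most $6\cdot0.0002\cdot50\,l=0.06\,l$.

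At most two pieces of $A$ meet $A\cap A'$ without lying in it. So at least two pieces of $A$ lie in $A\cap A'$. Each of these meets at most four pieces of $A'$, which together cover at least $0.43\,l$ of it. Hence it shares a length greater than $l/10$ with one of them, and that pair overlaps well.

Thus every pair that overlaps well contains two smaller such pairs whose first members are disjoint. Iterating, we obtain a binary tree of pairs with lengths tending to zero. The limits along its branches form a Cantor set contained in both limit sets. ∎
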